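\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newenvironment{theorem}[1]{\renewcommand{\thethm}{#1}\thm}{\endthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\CD}{\mathcal D}
\newcommand{\CM}{\mathcal M}
\newcommand{\ST}{\mathscr T}
\newcommand{\QD}{\mathcal Q_{\mathcal D}}
\newcommand{\PD}{\mathcal P_{\mathcal D}}
\newcommand{\dd}{\mathrm d}
\newcommand{\av}[1]{\left\langle #1\right\rangle_{\mathcal D}}
\newcommand{\divr}{\operatorname{div}_{\varrho}}

\title{On intrinsic averages of vortical fluids in general relativity:\\ the rest foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove the foliation freedom from the spatially averaged Einstein equations of a general fluid. The fluid-intrinsic equations of Buchert, Mourier and Roy hold in every foliation, but their backreaction terms depend on the one chosen, and a flow with vorticity has no orthogonal slices that could be preferred. We introduce \emph{rest slices}, on which a weighted spatial current of the fluid is divergence-free and tangent to the boundary of the averaging domain. They are equivalently characterized by a least-tilt property. We prove that rest slices never cross, and that they form a single smooth spacelike foliation which can only end by reaching an end of the spacetime region considered. One of them passes through a given event whenever light has time to cross the domain, or the fluid is slow in an explicit sense that allows for super-horizon domains. No symmetry, energy condition, equation of state, or restriction on the shape of the domain or the size of the vorticity is needed. With the leaves labelled by the mass-averaged proper time, the effective scale factor and each backreaction term become invariants of the fluid body. The construction gives back the flow-orthogonal foliation when there is one, and it holds for all times in situations where every proper time foliation ceases to be spacelike.
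\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The expansion history of an inhomogeneous universe can be described by averaging the scalar Einstein equations over a comoving domain. The result has the form of Friedmann's equations with additional backreaction terms. It was obtained by Buchert for irrotational dust \cite{PaperI} and for irrotational perfect fluids \cite{PaperII}, and by Buchert, Mourier and Roy for general fluids \cite{PaperIII}. We call these works Papers~I, II and III.

In Papers~I and II the fluid supplies the hypersurfaces of averaging, which are orthogonal to its flow. Vorticity makes this impossible. The main result of Paper~III, its Theorem~2, therefore takes the domain, the volume measure and the averaged scalars from the fluid, but leaves the foliation free. The scale factor and the backreaction terms then depend on an arbitrary function of four variables. Paper~III proposes slices of constant fluid proper time to reduce this freedom. As it points out, these still depend on an arbitrary initial hypersurface and need not remain spacelike, so that a fully intrinsic construction is left open.

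The dependence on the foliation has been discussed qualitatively \cite{Letter} and observed in simulations \cite{Adamek}. Since Paper~III, Mourier and Heinesen \cite{MH} have bounded it within restricted classes of foliations and have proposed to select slices by extremal principles, and Verweg \textit{et al.} \cite{Verweg} have advocated a class of generalized proper time foliations. To our knowledge, no prescription that reduces to the choice of Papers~I and II has been shown to give a unique spacelike foliation for a general vortical flow.

We give such a prescription here. A slice cannot absorb the whole velocity of a vortical fluid, but it can absorb its gradient part, leaving a divergence-free current. We show that this requirement
\begin{itemize}
\item[(i)] is equivalent to a least-tilt property (Proposition~\ref{prop:least});
\item[(ii)] selects at most one slice through each event, the selected slices forming a smooth foliation that never degenerates inside spacetime (Theorem~\ref{th:unique});
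\item[(iii)] can be met under either of two explicit conditions on the size of the domain, some such condition being necessary (Theorem~\ref{th:exist});
\item[(iv)] determines the lapse, and with it every term of the averaged equations (Theorems~\ref{th:lapse} and \ref{th:average}).
\end{itemize}

Section~\ref{sec:setup} describes the geometry and defines the rest slices. The foliation is constructed in section~\ref{sec:foliation} and applied to averaging in section~\ref{sec:average}. Section~\ref{sec:discussion} treats special cases, compares the results with the literature and states their limitations. Two lemmas on elliptic equations are proved in the appendices.

\section{Comoving tube and rest slices of the fluid}
\label{sec:setup}

This section fixes the setting and the notation. We use the signature $(-+++)$ and units with $c=1$, and all fields are smooth up to the boundary. The Einstein equations are not needed before section~\ref{sec:evolution}.

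\subsection{Description of the geometry}

We consider a fluid with $4$-velocity $\bm u$ and rest mass density $\varrho>0$, with $\nabla_\mu(\varrho u^\mu)=0$. The fluid elements to be averaged over are labelled by the points $X$ of a compact connected $3$-manifold $\CD$ with smooth, possibly empty, boundary. Their flow lines fill a tube $\ST$. As in Paper~III, we assume that the flow is free of caustics and that the tube admits some spacelike foliation. We use it as a \emph{reference foliation}, with a time $s$ ranging over an open interval $I$. Then $\ST=I\times\CD$, and
\begin{equation}
\mathbf g=-L^2\,(\dd s-A_i\,\dd X^i)^2+b_{ij}\,\dd X^i\dd X^j\,,\qquad \bm u=L^{-1}\bm\partial_s\,,
\label{eq:metric}
\end{equation}
where $L>0$, $A_i$ and the rest frame metric $b_{ij}$ depend on $(s,X)$. Norms and scalar products on $\CD$ refer to $b_{ij}$. The speed of the fluid relative to the reference slices is $v_0=L|A|<1$, with Lorentz factor $\gamma_0$.

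Conservation of rest mass means that $\varrho\sqrt b$ is independent of $s$, where $b=\det(b_{ij})$. With $M_\CD$ the total rest mass, we thus have a fixed probability measure on $\CD$,
\begin{equation}
\dd\mu:=M_\CD^{-1}\,\varrho\sqrt b\;\dd^3X\,.
\end{equation}

\subsection{Description of the slices}

A \emph{slice} is a smooth spacelike hypersurface of $\ST$ that meets each flow line exactly once. It is a graph $s=\varphi(X)$, on which all fields are understood to be evaluated at $(\varphi(X),X)$. The restriction of the $1$-form $-u_\mu\dd x^\mu$ to the graph is
\begin{equation}
z_i=L\,(\partial_i\varphi-A_i)\,,\qquad z^i:=b^{ij}z_j\,,
\label{eq:z}
\end{equation}
and the induced metric is $h_{ij}=b_{ij}-z_iz_j$. A graph is therefore spacelike if and only if $|z|<1$. Let $\bm n$ be its future unit normal, and write $\bm u=\gamma(\bm n+\bm v)$ with $\bm v$ tangent to the slice. Inverting $h_{ij}$ and using $\gamma v^i=-h^{ij}z_j$, we find
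\begin{equation}
v=|z|\,,\qquad \gamma=(1-|z|^2)^{-1/2}\,,\qquad v^i=-\gamma z^i\,,\qquad \sqrt b=\gamma\sqrt h\,,
\label{eq:dictionary}
\end{equation}
where $v$ is the speed of the fluid relative to the slice. We denote the covariant derivative of $h_{ij}$ by ${}_{||}$, and that of the metric $b_{ij}(\varphi(X),X)$ by $D_i$. The outward unit conormal of $\partial\CD$ is $\varkappa_i$.

\subsection{Rest slices and the least-tilt property}

We fix once and for all an exponent $k$, with
\begin{equation}
k\ge1\quad\text{if }\partial\CD=\emptyset\,,\qquad\qquad k>6\quad\text{if }\partial\CD\neq\emptyset\,.
\label{eq:k}
\end{equation}
A single value, say $k=8$, thus serves for all fluids and all domains. We call a slice a \emph{rest slice} if
\begin{equation}
\big(\varrho\gamma^kv^i\big)_{||i}=0\quad\text{in }\CD\,,\qquad v^i\varkappa_i=0\quad\text{on }\partial\CD\,.
\label{eq:rest}
\end{equation}
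This definition does not involve the reference foliation. It says that the current $\varrho\gamma^k\bm v$ has no net flux through any surface that divides the domain in two. For $k=1$ this is the rest mass current, and for $k=2$ the momentum density of dust. A larger exponent keeps the slices away from the light cone near an arbitrarily curved boundary. It affects the current only at third order in the tilt (see also Corollary~\ref{cor:robust}).

By \eqref{eq:dictionary}, condition \eqref{eq:rest} is the boundary value problem
\begin{equation}
\partial_iF^i=0\,,\qquad F^i\varkappa_i\big|_{\partial\CD}=0\,,\qquad F^i(\varphi,X,\dd\varphi):=\varrho\sqrt b\;\gamma^kz^i\,,
\label{eq:pde}
\end{equation}
or, in weak form,
\begin{equation}
\int_\CD\gamma^k\,z\cdot\dd f\;\dd\mu=0\qquad\text{for all }f\in C^1(\CD)\,.
\label{eq:weak}
\end{equation}
The problem is elliptic, since
\begin{equation}
\frac{\partial(\gamma^kz^i)}{\partial z_j}=\gamma^{k+2}E^{ij}\ \ge\ b^{ij}\,,\qquad E^{ij}:=\gamma^{-2}b^{ij}+k\,z^iz^j\,.
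\label{eq:E}
\end{equation}

To interpret the definition, let $T$ be any time function defined near a slice $\Sigma$, with timelike gradient and increasing to the future. Let $N_T$ be its lapse, $\bm n_T=-N_T\nabla T$ its unit normal, and $\gamma_T=-\bm u\cdot\bm n_T$. The following \textit{Proposition} compares $\gamma$ and $\gamma_T$ at the same events.

\begin{proposition}[least tilt]
\label{prop:least}
A slice $\Sigma$ is a rest slice if and only if, for every time function $T$,
\begin{equation}
\int_\Sigma\frac{\varrho}{N_T}\,\gamma^k\sqrt h\;\dd^3X\ \le\ \int_\Sigma\frac{\varrho}{N_T}\,\gamma_T^k\sqrt h\;\dd^3X\,.
\label{eq:least}
\end{equation}
For a rest slice, equality holds only if $T$ is constant on $\Sigma$.
\end{proposition}

\begin{proof}
Put $\Gamma=-\bm n\cdot\bm n_T\ge1$. From $\bm v=\bm u/\gamma-\bm n$ we get $N_T\,v^i\partial_iT=\gamma_T/\gamma-\Gamma$. By convexity of the $k$-th power,
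\[
\gamma_T^k-\gamma^k\ \ge\ k\gamma^{k-1}(\gamma_T-\gamma)=k\gamma^k(\Gamma-1)+kN_T\gamma^k\,v^i\partial_iT\,.
\]
Multiply by $\varrho\sqrt h/N_T$ and integrate. On a rest slice the last term drops out. This gives \eqref{eq:least}, with equality only if $\Gamma=1$ throughout.

Conversely, let $\Sigma$ be a level set of a time function $T_0$ with lapse $N$. Extend a smooth function $f$ off $\Sigma$ with vanishing normal derivative, and take $T=T_0+\delta f$. On $\Sigma$ we have $N_T=N+O(\delta^2)$ and $\gamma_T=\gamma(1+\delta Nv^i\partial_if)+O(\delta^2)$. The right side of \eqref{eq:least} exceeds the left by $k\delta\int\varrho\gamma^kv^i\partial_if\sqrt h\,\dd^3X+O(\delta^2)$. As $\delta$ can have either sign, the integral vanishes for every $f$.
\end{proof}

\subsection{Mean proper time}

Let $\tau$ be any proper time function of the fluid, $u^\mu\partial_\mu\tau=1$. We assign to each slice its \emph{mean proper time},
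\begin{equation}
t[\varphi]:=\int_\CD\tau(\varphi(X),X)\;\dd\mu\,.
\label{eq:t}
\end{equation}
Two choices of $\tau$ differ by a function of $X$. Because $\mu$ is the same on all slices, such a change only adds a constant to $t$.

\section{Construction of the rest foliation}
\label{sec:foliation}

We first show that rest slices are ordered and can be continued. We then bound their extent in time and their tilt, and combine these facts into the first \textit{Theorem}.

\subsection{Ordering and continuation of rest slices}

The dependence of $F^i$ on $\varphi$ has no definite sign, so that the usual comparison principle does not apply to \eqref{eq:pde}. The divergence form of the equation makes up for this, through the following known property of stationary Fokker--Planck equations (\textit{cf.} \cite{DV}). A proof is included in Appendix~\ref{app:linear}.

\begin{lemma}[linear problem]
\label{lem:linear}
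Let $J^i[w]=\alpha^{ij}\partial_jw+c^iw$, where $\alpha^{ij}$ and $c^i$ are smooth tensor densities on $\CD$, and $\alpha^{ij}$ is symmetric and positive definite. The solutions of $\partial_iJ^i=0$, $J^i\varkappa_i|_{\partial\CD}=0$ are the multiples of one strictly positive function. The problem $\partial_iJ^i=f$, $J^i\varkappa_i|_{\partial\CD}=g$, with $f\in C^{0,1/2}$ and $g\in C^{1,1/2}$, has a solution in $C^{2,1/2}$ if and only if $\int_\CD f=\oint_{\partial\CD}g$.
\end{lemma}

\begin{lemma}[ordering and continuation]
\label{lem:local}
\leavevmode
\begin{itemize}
\item[(i)] Two rest slices are either identical or disjoint.
\item[(ii)] Label slices either by $y=t[\varphi]$, or by $y=\varphi(X_e)$ for a fixed $X_e\in\CD$. Every rest slice belongs to a smooth family $\varphi_y$ of rest slices, with $y$ in an open interval and $\partial_y\varphi_y>0$. If the data $(L,A,b,\varrho)$ depend smoothly on a parameter, this family persists for nearby values of the parameter and depends smoothly on it.
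\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $v_1<1$ such that $v\le v_1$ on both slices $\varphi_0$ and $\varphi_1$. In $F^i$, replace $\gamma^k$ by a smooth nondecreasing function of $|z|^2$ which equals $\gamma^k$ for $|z|\le v_1$ and is constant for large $|z|$. The resulting \emph{truncated flux} $\hat F^i$ is defined for all gradients, and $\partial\hat F^i/\partial(\partial_j\varphi)$ is symmetric and positive definite. With $w=\varphi_1-\varphi_0$, the difference of the two fluxes is
\[
\int_0^1\frac{\dd}{\dd r}\,\hat F^i(\varphi_0+rw,X,\dd\varphi_0+r\,\dd w)\;\dd r\,,
\]
which has the form $J^i[w]$. By Lemma~\ref{lem:linear}, $w$ vanishes everywhere or nowhere.

(ii) Normalize $\varkappa_i$ with a fixed auxiliary metric. The map
\begin{equation}
\varphi\ \longmapsto\ \big(\partial_iF^i,\ F^i\varkappa_i|_{\partial\CD},\ y\big)
\label{eq:map}
\end{equation}
is smooth from the open set of spacelike $C^{2,1/2}$ graphs to the Banach space of triples $(f,g,y)\in C^{0,1/2}\times C^{1,1/2}\times\mathbb R$ with $\int f=\oint g$. The linearization of $F^i$ has the form $J^i[w]$. That of $y$ is $\int Lw\,\dd\mu$ or $w(X_e)$, and is positive for $w>0$. By Lemma~\ref{lem:linear} the linearization of \eqref{eq:map} is an isomorphism, and the implicit function theorem applies. Schauder estimates \cite{GT} give smoothness. Finally, $\partial_y\varphi_y$ solves the homogeneous linearized problem, and the linearized label takes the value $1$ on it. It is therefore positive.
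\end{proof}

\subsection{Extent of a rest slice in time}

A slice through a given event could run out of the tube, for instance into an initial singularity. Two quantities attached to the reference slices control this. The first measures the speed of the fluid,
\begin{equation}
\beta(s):=\frac{\max_\CD\big(\gamma_0^k\,v_0\big)(s,\cdot)}{\min_\CD L(s,\cdot)}\,.
\label{eq:beta}
\end{equation}
The second measures the size of the domain. For $U\subset\CD$, let $\Pi_s(U)$ be the integral of $\varrho/M_\CD$ over $\partial U\setminus\partial\CD$, with $\varrho$ and the area element of $b_{ij}$ taken at time $s$. We let $\ell(s)$ be the smallest length such that
\begin{equation}
\min\{\mu(U),1-\mu(U)\}^{2/3}\le\ell(s)\,\Pi_s(U)
\label{eq:iso}
\end{equation}
for all $U$ of finite perimeter. It is finite by the relative isoperimetric inequality, and it is continuous in $s$. For a uniform Euclidean ball it is proportional to the radius.

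We call an event $e=(s_e,X_e)$ \emph{future-confined} if there is an $s_+\in I$, $s_+>s_e$, for which at least one of the following holds:
\begin{itemize}
\item[(C)] \emph{light crossing:} every point of $\{s_+\}\times\CD$ is reached from $e$ by a causal curve in $\ST$;
\item[(S)] \emph{slow flow:} $\displaystyle\int_{s_e}^{s_+}\frac{\dd s}{\beta(s)\,\ell(s)}\ge5$, with the convention $1/0=\infty$.
\end{itemize}
\emph{Past-confined} events, with a time $s_-<s_e$, are defined by time reversal.

\begin{lemma}[extent in time]
\label{lem:height}
Every rest slice satisfies
\begin{equation}
\int_{\min\varphi}^{\max\varphi}\frac{\dd s}{\beta(s)\,\ell(s)}\le3\cdot2^{2/3}<5\,.
\label{eq:height}
\end{equation}
If $e$ is future-confined, every rest slice with $\varphi(X_e)\le s_e$ has $\max\varphi<s_+$. In case (C) this holds for every slice with $\varphi(X_e)\le s_e$. The time-reversed statements also hold.
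\end{lemma}

\begin{proof}
We may assume $\beta>0$: otherwise we use $\beta+\delta$ and let $\delta\downarrow0$ at the end. Put $z_0=-LA$, so that $z-z_0=L\,\dd\varphi$. Integrating \eqref{eq:E} along the segment from $z_0$ to $z$ gives $(\gamma^kz-\gamma_0^kz_0)\cdot(z-z_0)\ge|z-z_0|^2$. With $L_-(s)=\min_\CD L(s,\cdot)$, it follows that
\[
\gamma^k z\cdot\dd\varphi\ \ge\ L|\dd\varphi|^2-\gamma_0^kv_0|\dd\varphi|\ \ge\ L_-|\dd\varphi|\big(|\dd\varphi|-\beta\big)\ \ge\ L_-\beta\big(|\dd\varphi|-\beta\big)\,,
\]
where $L_-$ and $\beta$ are evaluated at $s=\varphi$. Given a continuous function $\chi\ge0$, we use in \eqref{eq:weak} a primitive of $\chi/(L_-\beta)$, composed with $\varphi$. This yields
\[
\int\chi(\varphi)\,|\dd\varphi|\;\dd\mu\le\int\chi(\varphi)\,\beta(\varphi)\;\dd\mu\,.
\]
On the level set $\varphi=s$, the density and the metric $b_{ij}$ are those of the reference slice $s$. By the coarea formula, the left side is therefore $\int\chi(s)\,\Pi_s(\{\varphi<s\})\,\dd s$. The right side is $\int\chi\beta\,\dd m$, where $m(s)=\mu(\{\varphi<s\})$. As $\chi$ is arbitrary, $\Pi_s(\{\varphi<s\})\le\beta m'$ almost everywhere, and \eqref{eq:iso} gives
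\[
\frac1{\beta\ell}\le\frac{m'}{\min\{m,1-m\}^{2/3}}\qquad\text{for almost all }s\in(\min\varphi,\max\varphi)\,.
\]
Since $m$ is nondecreasing, the integral of the right side is at most $2\int_0^{1/2}x^{-2/3}\dd x=3\cdot2^{2/3}$. This proves \eqref{eq:height}, and with it case (S).

For case (C), consider $s-\varphi(X)$ along a future-directed causal curve from $e$. It is initially nonnegative, and its derivative is positive wherever it vanishes, because the slice is spacelike. It is thus positive when the curve reaches $s_+$.
\end{proof}

\subsection{Bound on the tilt}

It remains to exclude that a sequence of rest slices becomes null somewhere. This is the central estimate, and it is proved in Appendix~\ref{app:tilt}.

\begin{lemma}[uniformly spacelike slices]
\label{lem:tilt}
On the rest slices contained in a compact slab $[s_-,s_+]\times\CD$, the Lorentz factor $\gamma$ and every $C^j$ norm of $\varphi$ are uniformly bounded. The bounds are also uniform if the data depend smoothly on a parameter in a compact interval. Every sequence of such slices thus has a subsequence that converges smoothly to a rest slice.
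\end{lemma}

\subsection{Uniqueness and existence}

We collect the consequences in a \textit{Theorem} with two parts.

\begin{theorem}{1.a}[the rest foliation]
\label{th:unique}
Each event of a comoving tube lies on at most one rest slice. The rest slices, if there are any, form a single smooth spacelike foliation $s=\varphi_t(X)$ of a connected open part of the tube. They are labelled by their mean proper time $t$, which ranges over an open interval, and $\partial_t\varphi_t>0$. The foliation ends only at the ends of the tube:
\begin{equation}
\sup_t\,\max_\CD\varphi_t=\sup I\,,\qquad\inf_t\,\min_\CD\varphi_t=\inf I\,.
\label{eq:ends}
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:local}(i) and the connectedness of $\CD$, the rest slices are strictly ordered, and $t$ increases strictly with this order. Let $I'$ be the set of their labels. It is open by Lemma~\ref{lem:local}(ii). If $t_1<t_2$ lie in $I'$, all rest slices with labels in $[t_1,t_2]$ lie in one compact slab, so that $I'\cap[t_1,t_2]$ is closed by Lemma~\ref{lem:tilt}. Hence $I'$ is an interval. By Lemma~\ref{lem:local}(ii), the map $(t,X)\mapsto(\varphi_t(X),X)$ is a diffeomorphism onto an open set.

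If the first equality in \eqref{eq:ends} failed, the leaves with $t\ge t_1$ would lie in a compact slab. Lemma~\ref{lem:tilt} would then give a rest slice with label $\sup I'$, which is impossible since $I'$ is open. The second equality follows by time reversal.
\end{proof}

\begin{theorem}{1.b}[existence of the rest foliation]
\label{th:exist}
An event lies on a rest slice if it is future-confined and, in addition, either past-confined or later than some rest slice. In particular, the rest foliation covers the whole tube if every event is confined in both directions. This is the case whenever $\int\dd s/(\beta\ell)$ diverges at both ends of $I$.
\end{theorem}

\begin{proof}
Let $e$ be confined in both directions, and let $v_*<1$ be the maximum of $v_0$ on the slab $[s_-,s_+]\times\CD$. We deform the flow into an irrotational one while widening the light cones. For $\theta\in[0,1]$, keep $b_{ij}$ and $\varrho$, and replace $L$ and $A$ in \eqref{eq:metric} by
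\begin{equation}
L_\theta=L/\xi_\theta\,,\qquad A_\theta=\theta A\,,\qquad\xi_\theta:=1-(1-\theta)v_*\,.
\end{equation}
Since $\xi_\theta>0$ and $\theta\le\xi_\theta\le1$, we have $L_\theta\ge L$ and $L_\theta|A_\theta|\le v_0$. Each $\theta$ thus defines a tube of the type \eqref{eq:metric}, with the same $\mu$ and $\ell$, and with $\beta_\theta\le\beta$. Moreover, a graph in the slab that is spacelike for the deformed metric is spacelike for the original one, because
\[
L|\dd\varphi-A|\le L|\dd\varphi-\theta A|+(1-\theta)v_*<\xi_\theta+(1-\theta)v_*=1\,.
\]
Consider the set of those $\theta$ for which the deformed tube has a rest slice through $e$ within the slab. It contains $\theta=0$, with $\varphi\equiv s_e$. It is closed by Lemma~\ref{lem:tilt}. Each of these slices satisfies $s_-<\varphi<s_+$ by Lemma~\ref{lem:height}, applied to the deformed metric in case (S) and to the original one in case (C). The set is therefore also open, by Lemma~\ref{lem:local}(ii) with $y=\varphi(X_e)$. Hence it contains $\theta=1$.

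Now let $e$ be future-confined and later than some rest slice. If no leaf contained $e$, continuity in $t$ would give $\varphi_t(X_e)<s_e$ for all $t$. Lemma~\ref{lem:height} would imply $\max\varphi_t<s_+$ for all $t$, contrary to \eqref{eq:ends}.
\end{proof}

\noindent\textbf{Remarks to \textit{Theorem} 1.}
Condition (C) places no restriction on the speed of the fluid. Condition (S) instead allows for domains much larger than the horizon: with $v_0\simeq10^{-3}$ and $L\simeq1$, the length $\ell$ may be about $200$ times the time interval $s_+-s_e$. It also holds for all sufficiently small balls around any event. The alternative to past confinement covers a fluid that is orthogonal to one initial slice and acquires vorticity later.

Confinement cannot simply be dropped. Take a uniform test fluid at rest in a ball of radius $R$ in Minkowski spacetime, and let $s=x^0-v_0x^1$ with a constant $v_0\in(0,1)$. By Lemma~\ref{lem:local}(i), the only rest slices of the full cylinder are $x^0=\mathrm{const}$. None of them fits into the tube $|s|<\Delta$ if $\Delta\le v_0R$. Condition (S) guarantees one as soon as $\Delta>5\gamma_0^kv_0\ell$, where $\ell\propto R$. For slow flows, (S) is thus optimal up to a numerical factor.

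\section{Averaged inhomogeneous cosmologies in the rest foliation}
\label{sec:average}

We now use $(t,X^i)$ as coordinates on the region covered by the rest foliation. Then $\bm\partial_t=\CM\bm u$, where $\CM=\dd\tau/\dd t=N/\gamma$ is the threading lapse and $N$ is the lapse of $t$.

\subsection{Determination of the clock rates}

In Paper~III, $\CM$ is a free function. Here it is fixed by the requirement that \eqref{eq:pde} hold on every leaf. Let $a_i$ be the acceleration of the fluid and $\Theta_{ij}$ its expansion tensor. The Lie derivatives of $u_\mu$ and $b_{\mu\nu}$ along $\CM\bm u$ give
\begin{equation}
\partial_tz_i=\partial_i\CM-\CM a_i\,,\qquad\partial_tb_{ij}=2\CM\,\Theta_{ij}\,.
\label{eq:transport}
\end{equation}
Consequently,
\[
\partial_tz^i=b^{ij}\big(\partial_tz_j-2\CM\Theta_{jl}z^l\big)\,,\qquad
\partial_t\ln\gamma=\gamma^2\big(z^j\partial_tz_j-\CM\Theta_{jl}z^jz^l\big)\,.
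\]
These combine into $\partial_t(\gamma^kz^i)=\gamma^{k+2}E^{ij}(\partial_tz_j-\CM W_j)$, with
\begin{equation}
W_i:=2\,\Theta_{ij}z^j-\frac{k\gamma^2\,\Theta_{jl}z^jz^l}{1+k\gamma^2v^2}\;z_i\,.
\end{equation}
We differentiate \eqref{eq:pde} and \eqref{eq:t} with respect to $t$, using $\partial_t(\varrho\sqrt b)=0$. The outcome is a problem of the type covered by Lemma~\ref{lem:linear}, which proves the first part of our second \textit{Theorem}.

\begin{theorem}{2.a}[lapse of the rest foliation]
\label{th:lapse}
On each rest slice, the threading lapse is the unique solution of
\begin{equation}
D_i\Big[\varrho\,\gamma^{k+2}E^{ij}\big(\partial_j\CM-(a_j+W_j)\,\CM\big)\Big]=0\,,\qquad\int_\CD\CM\;\dd\mu=1\,,
\label{eq:lapse}
\end{equation}
for which the vector in square brackets is tangent to $\partial\CD$. This solution is strictly positive.
\end{theorem}

\subsection{Averaged evolution equations}
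\label{sec:evolution}

Following Paper~III, we define the volume, the average of a scalar $\psi$, and the effective scale factor from the proper volume of the fluid:
\begin{equation}
\mathcal V_\CD=\int_\CD\sqrt b\;\dd^3X\,,\qquad\av{\psi}=\frac1{\mathcal V_\CD}\int_\CD\psi\sqrt b\;\dd^3X\,,\qquad a_\CD\propto\mathcal V_\CD^{1/3}\,.
\end{equation}
We write $\Theta$, $\sigma$ and $\omega$ for the rates of expansion, shear and vorticity, and $\epsilon$ and $p$ for the energy density and isotropic pressure in the rest frames. The Einstein equations imply the Raychaudhuri equation and the energy constraint,
\begin{align}
u^\mu\partial_\mu\Theta&=-\tfrac13\Theta^2-2\sigma^2+2\omega^2+\nabla_\mu a^\mu-4\pi G(\epsilon+3p)+\Lambda\,,\label{eq:raych}\\
\mathscr R&=-\tfrac23\Theta^2+2\sigma^2-2\omega^2+16\pi G\epsilon+2\Lambda\,,\label{eq:gauss}
\end{align}
where $\mathscr R$ is the rest frame curvature scalar of Paper~III. Averaging them gives equations of the form found there, from which the free functions have now disappeared.

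\begin{theorem}{2.b}[fully intrinsic averaged equations]
\label{th:average}
In the rest foliation of a general fluid, and in mean proper time, the effective scale factor obeys
\begin{align}
\frac3{a_\CD}\frac{\dd^2a_\CD}{\dd t^2}&=-4\pi G\av{\CM^2(\epsilon+3p)}+\Lambda\av{\CM^2}+\QD+\PD\,,\label{eq:avraych}\\
3\left(\frac1{a_\CD}\frac{\dd a_\CD}{\dd t}\right)^2&=8\pi G\av{\CM^2\epsilon}+\Lambda\av{\CM^2}-\frac12\av{\CM^2\mathscr R}-\frac12\QD\,,\label{eq:avgauss}
\end{align}
where $\CM$ is given by \eqref{eq:lapse}, and the kinematical and dynamical backreactions are
\begin{align}
\QD&=\frac23\av{\big(\CM\Theta-\av{\CM\Theta}\big)^2}-2\av{\CM^2\sigma^2}+2\av{\CM^2\omega^2}\,,\\
\PD&=\av{\CM^2\,\nabla_\mu a^\mu}+\av{\left(\Theta-\frac{\varrho}{\av\varrho}\av\Theta\right)\partial_t\CM}\,.\label{eq:P}
\end{align}
Each term of these equations, as a function of $t$, is determined by the fields $(\mathbf g,\bm u,\varrho,\epsilon,p)$ on the tube, up to the choice of the origin of $t$.
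\end{theorem}

\begin{proof}
From \eqref{eq:transport} we have $\partial_t\sqrt b=\CM\Theta\sqrt b$. Hence $(3/a_\CD)\,\dd a_\CD/\dd t=\av{\CM\Theta}$, and
\[
\frac{\dd}{\dd t}\av\psi=\av{\partial_t\psi}+\av{\CM\Theta\,\psi}-\av{\CM\Theta}\av\psi\,.
\]
The average of $\CM^2\times$\eqref{eq:gauss} is \eqref{eq:avgauss}. For $\psi=\CM\Theta$ we have $\partial_t\psi=\Theta\,\partial_t\CM+\CM^2u^\mu\partial_\mu\Theta$. Inserting \eqref{eq:raych} gives \eqref{eq:avraych}, with $\av{\Theta\,\partial_t\CM}$ as the last term of $\PD$. This agrees with \eqref{eq:P}, since the normalization in \eqref{eq:lapse} implies $\av{\varrho\,\partial_t\CM}=0$. The final statement follows from Theorem~\ref{th:unique}, because neither \eqref{eq:rest} nor \eqref{eq:t} involves the reference foliation.
\end{proof}

\noindent\textbf{Remarks to \textit{Theorem} 2.}
With a free time coordinate, even the signs of $\PD$ and of $\dd^2a_\CD/\dd t^2$ can be changed by relabelling the slices. Both are now definite properties of the fluid body, referred to the time that its elements experience on average. The integrability condition, the energy balance and the effective Friedmannian forms of Paper~III hold in any foliation, and their terms become invariants in the same way.

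\subsection{Size of the tilt and robustness of the prescription}

Two \textit{Corollaries} show that the rest foliation does not itself introduce large effects. The first excludes a secular growth of the mean tilt.

\begin{corollary}[mean tilt]
\label{cor:tilt}
On every rest slice $\Sigma$, and for every time function $T$,
\begin{equation}
\int_\CD v^2\;\dd\mu\ \le\ \frac{\max_\Sigma N_T}{\min_\Sigma N_T}\int_\CD\frac2k\big(\gamma_T^k-1\big)\;\dd\mu\,.
\label{eq:meantilt}
\end{equation}
\end{corollary}

\begin{proof}
Subtract $1$ from $\gamma^k$ and $\gamma_T^k$ in \eqref{eq:least}, and use $\varrho\sqrt h\,\dd^3X=M_\CD\,\dd\mu/\gamma$. On the left, $(\gamma^k-1)/\gamma\ge k(1-1/\gamma)\ge kv^2/2$. On the right, $1/\gamma\le1$.
\end{proof}

For a slow flow, the integrand on the right of \eqref{eq:meantilt} is the squared speed relative to the $T$-slices, to leading order. If a spacetime has a slicing with nearly uniform lapse and nonrelativistic velocities, the root mean square velocity in the rest foliation is thus at most of the same size, at all times.

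\begin{corollary}[weak dependence on the exponent]
\label{cor:robust}
Let the data depend smoothly on a parameter $\delta$, and let the tube be foliated by fluid-orthogonal slices for $\delta=0$. On any compact range of $t$ covered at $\delta=0$, the rest foliation exists for small $\delta$ and depends smoothly on it. Two exponents satisfying \eqref{eq:k} give leaves, scale factors and backreaction terms that differ by $O(\delta^3)$.
\end{corollary}

\begin{proof}
Existence and smoothness follow from Lemma~\ref{lem:local}, and they imply $z=O(\delta)$ in every $C^j$ norm. Then $(\gamma^k-\gamma^{k'})z^i=O(\delta^3)$, so that the leaf for $k$ solves the problem for $k'$, with the same $t$, up to this order. The local inverse of the map \eqref{eq:map} is Lipschitz, uniformly in $\delta$, and the leaves therefore differ by $O(\delta^3)$. Since they are smooth in $(t,X,\delta)$, so do their derivatives in $t$ and $X$.
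\end{proof}

Around a Friedmann model $\QD=O(\delta^2)$, so that this leading order does not depend on $k$.

\section{Discussion and concluding remarks}
\label{sec:discussion}

\subsection{Recovering the results of Paper I and Paper II}

If the tube is foliated by fluid-orthogonal slices, these have $\bm v=\bm0$. By Theorem~\ref{th:unique} they are all the rest slices, whatever the exponent and the domain. For a perfect fluid, Theorem~\ref{th:average} then gives the equations of Paper~II, with the time coordinate fixed by $\av{\varrho N}=\av\varrho$. For dust $a_i=W_i=0$, so that $\CM=1$ and $\PD=0$, which is the system of Paper~I. In a Friedmann model, $\QD$ and $\PD$ vanish on every domain.

The construction also finds the surfaces of homogeneity of a spatially closed, locally homogeneous model, even when its fluid is tilted and rotating. On such a surface the divergence in \eqref{eq:rest} is constant and has zero integral, so that it vanishes.

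\subsection{Comparison with the Lagrangian picture}

Paper~III warns that proper time slices may become null. For stationary flows the comparison with the rest foliation can be made exact.

\begin{proposition}[lifetime of proper time foliations]
Let $I=\mathbb R$, let $L$, $A_i$ and $b_{ij}$ be independent of $s$, and let the acceleration not vanish identically. Whatever the initial hypersurface, two level sets of the proper time can both be spacelike only if their labels differ by less than $2/\max_\CD|a|$. The rest foliation covers the whole tube and has a time-independent tilt.
\end{proposition}

\begin{proof}
Relation \eqref{eq:transport} holds in any foliation, and in the reference foliation it gives $a=\dd\ln L$. Every proper time function has the form $\tau=Ls+f(X)$. By \eqref{eq:z}, the forms $z$ of the level sets $\tau_1$ and $\tau_2$ differ by $(\tau_2-\tau_1)L\,\dd(1/L)=-(\tau_2-\tau_1)\,a$. If both have norm below $1$, then $|\tau_2-\tau_1|\,|a|<2$ everywhere. On the other hand $\beta\ell$ is constant, so that a rest slice $\varphi$ exists by Theorem~\ref{th:exist}. Its translates $\varphi+\mathrm{const}$ are rest slices and fill the tube.
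\end{proof}

For an acceleration equal to the solar surface gravity, this lifetime is about $25$ days.

\subsection{Relations to the literature: choice of foliation}

The closest earlier work is that of Mourier and Heinesen \cite{MH}. They derive stationarity conditions for integrals and averages under variations of the slices, and suggest using them to single out leaves, with minimally differing frames as one example. The causal character of the solutions is left there to be checked case by case. The idea of selecting slices by their tilt is thus theirs. Proposition~\ref{prop:least} differs from such an extremal principle in that it compares tilts at fixed events. For this reason \eqref{eq:pde} is a pure divergence, on which our uniqueness and existence proofs rest. Mass-weighted averages, as used in \eqref{eq:t}, are part of the formalism of \cite{HMB}. Verweg \textit{et al.} \cite{Verweg} obtain invariance within a class of foliations, whereas Theorem~\ref{th:unique} selects one foliation.

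Minguzzi describes simultaneity for a congruence as a gauge theory \cite{Minguzzi1}, and constructs a convention for stationary frames in the weak field limit \cite{Minguzzi2}. In that language, \eqref{eq:rest} is a nonlinear Coulomb gauge. Slices of constant mean curvature have a complete existence theory under barrier or causality assumptions \cite{Gerhardt,Bartnik1,Bartnik2}. Their uniqueness, however, relies on an energy condition, and they do not reduce to the slices of Papers~I and II.

In linear perturbation theory around a Friedmann model, \eqref{eq:rest} removes the scalar part of the velocity, as in the familiar comoving gauge \cite{Bardeen}. Beyond perturbation theory, that gauge is usually defined by orthogonality and hence restricted to zero vorticity (\textit{e.g.} \cite{LMS}). Our proofs lift this restriction.

\begin{corollary}[nonlinear comoving gauge with vorticity]
For a perfect fluid with $\epsilon+p>0$ and closed spatial sections, Theorems~\ref{th:unique} and \ref{th:exist} hold for the slices on which the momentum density $(\epsilon+p)\gamma^2v^i$ is divergence-free. In condition (S), $\beta$ is to be read as $\max_\CD(\eta\gamma_0^2v_0)/\min_\CD(\eta L)$, with $\eta=(\epsilon+p)/\varrho$.
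\end{corollary}

\begin{proof}
Take $k=2$ and multiply $F^i$ by $\eta$. Lemmas~\ref{lem:local} and \ref{lem:tilt} only use that the weight in $F^i$ is smooth and positive. In Lemma~\ref{lem:height} we keep $\mu$ and multiply the first chain of inequalities by $\eta$, which replaces $L_-$ by $\min_\CD(\eta L)$ and gives the stated $\beta$. The deformation in Theorem~\ref{th:exist} is carried out at fixed $\eta$.
\end{proof}

\subsection{Relations to the literature: transport of the domain}

Gasperini \textit{et al.} \cite{GMV} transport the averaging domain along $\bm n$, which avoids boundary terms but in general changes its rest mass. Paper~III transports it along $\bm u$, which preserves the mass but adds boundary fluxes to averages taken with $\sqrt h$. In the rest foliation the two choices coincide. Indeed, $\bm u$ is tangent to the wall of the tube, and so is $\bm v$ by \eqref{eq:rest}; hence so is $\bm n=\bm u/\gamma-\bm v$. The rest mass is preserved, and the boundary fluxes, which are proportional to $v^i\varkappa_i$, vanish.

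\subsection{Relations to the literature: mathematical methods}

Ordered families of solutions of a divergence-form equation, labelled by their mean value, occur in the homogenization of viscous conservation laws \cite{Dalibard}. The level set method of Lemma~\ref{lem:height} goes back to Maz'ya and Talenti \cite{Mazya,Talenti}. Condition (C) is modelled on Bartnik's condition for slices of constant mean curvature \cite{Bartnik2}. The maximum principle of Appendix~\ref{app:closed}, which combines the tilt with a time function, follows the strategy of \cite{Gerhardt,Bartnik1}, and Appendix~\ref{app:boundary} uses Moser's iteration \cite{Moser}. That a growth condition on the nonlinearity can replace convexity of the boundary is known for Dirichlet problems with linear growth \cite{BBM}.

\subsection{Limitations and outlook}

The exponent $k$ and the weight $\varrho$ are conventions, to be fixed once for all fluids. We do not know whether the bound $k>6$ for domains with boundary can be lowered. For a vortical flow, the rest foliation of a subdomain is in general not the restriction of that of a larger domain, so that averages on nested scales are best compared in the foliation of the largest one. As in Paper~III, caustics are excluded, and the averaged system is not closed. A closure condition can now, however, be stated as a relation between invariants of the fluid, and be tested on any given solution without a further choice of slicing.

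\appendix

\section{The linear problem}
\label{app:linear}

We prove Lemma~\ref{lem:linear}. The conormal problem for $\partial_iJ^i$ is a regular elliptic boundary value problem of index zero. Its adjoint is
\[
P^*\psi:=\partial_i(\alpha^{ij}\partial_j\psi)-c^i\partial_i\psi\,,\qquad\varkappa_i\,\alpha^{ij}\partial_j\psi\big|_{\partial\CD}=0\,.
\]
The operator $P^*$ has no term of order zero. By the strong maximum principle and Hopf's boundary lemma \cite[sect.~3.2]{GT}, any $\psi$ that satisfies this boundary condition and $P^*\psi\ge0$ is constant. The adjoint kernel thus consists of the constants. The Fredholm alternative gives the stated solvability condition, and shows that the direct problem has a one-dimensional kernel, spanned by some $w$.

If $w$ changed sign, there would be a smooth density $f>0$ with $\int fw=0$. The adjoint problem $P^*\psi=f$ would then be solvable, and its solution would be constant, which is absurd. We may therefore take $w\ge0$. For nonnegative solutions, the strong maximum principle and Hopf's lemma apply at a zero whatever the sign of the term of order zero. The former excludes an interior zero. At a boundary zero, the latter gives $J^i\varkappa_i=\varkappa_i\alpha^{ij}\partial_jw<0$, contrary to the boundary condition. Hence $w>0$. \hfill$\square$

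\section{The tilt estimate}
\label{app:tilt}

We prove Lemma~\ref{lem:tilt}. Let $v_*<1$ be the maximum of $v_0$ on the slab. The letters $c$ and $C$ denote positive constants that depend only on $k$, the slab, $v_*$, and bounds on $L^{\pm1}$, $A_i$, $b_{ij}$, $b^{ij}$, $\varrho^{\pm1}$ and their derivatives there. In particular they do not depend on the slice. All geometric quantities refer to the metric $b_{ij}(\varphi(X),X)$, whose Ricci tensor is $R_{ij}$. We set
\begin{gather*}
\zeta=\ln\gamma\,,\qquad q^i=\gamma^kz^i\,,\qquad\divr V=\varrho^{-1}D_i(\varrho V^i)\,,\\
\Omega_{ij}=D_iz_j-D_jz_i\,,\qquad Y_i=z^j\Omega_{ji}\,.
\end{gather*}
A rest slice satisfies $\divr q=0$ and $z^i\varkappa_i|_{\partial\CD}=0$.

\subsection{A differential inequality for the Lorentz factor}

The gradient $\dd\varphi=A+z/L$ is bounded. Fields evaluated on the graph therefore have bounded first derivatives, and the Christoffel symbols are bounded in a fixed finite atlas. Second derivatives of such fields are affine in those of $\varphi$, and thus in $Dz$, with bounded coefficients. The form $\Omega$ is the restriction to the graph of the spacetime $2$-form $-\dd(u_\mu\dd x^\mu)$, so that it is a smooth function of $(\varphi,X,\dd\varphi)$. Altogether,
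\begin{equation}
|\Omega|+|D\ln\varrho|\le C\,,\qquad|DD\varphi|+|DY|+|DD\ln\varrho|+|R_{ij}|\le C(1+|Dz|)\,.
\label{eq:basic}
\end{equation}
Moreover,
\begin{equation}
z\cdot\dd\varphi\ge v(v-v_*)/L\ge c\qquad\text{wherever }v\ge(1+v_*)/2\,.
\label{eq:coercive}
\end{equation}
From $D_i\zeta=\gamma^2z^jD_iz_j$ and $D_jq^i=\gamma^k(D_jz^i+kz^iD_j\zeta)$ we obtain
\begin{equation}
z^jD_jz^i=\gamma^{-2}D^i\zeta+Y^i\,,\qquad z^jD_jq^i=\gamma^k\big(E^{ij}D_j\zeta+Y^i\big)\,,
\label{eq:zDz}
\end{equation}
and
\begin{equation}
D_iz^j\,D_jq^i=\gamma^k\Big(|Dz|^2-\tfrac12|\Omega|^2+k\gamma^{-2}|D\zeta|^2+k\,Y\cdot D\zeta\Big)\,.
\label{eq:DzDq}
\end{equation}
Commuting derivatives and using $D_iq^i=-q^iD_i\ln\varrho$, we also have
\[
\divr\big(z^jD_jq\big)=D_iz^j\,D_jq^i+\big(R_{ij}-D_iD_j\ln\varrho\big)z^iq^j\,.
\]
We insert \eqref{eq:zDz} on the left and \eqref{eq:DzDq} on the right. Since $\divr(\gamma^kY)=\gamma^k(k\,Y\cdot D\zeta+\divr Y)$, the terms in $Y\cdot D\zeta$ cancel. With $\mathcal Lf:=\gamma^{-k}\divr(\gamma^kE\,Df)$, this leaves
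\[
\mathcal L\zeta=|Dz|^2+k\gamma^{-2}|D\zeta|^2-\tfrac12|\Omega|^2-\divr Y+\big(R_{ij}-D_iD_j\ln\varrho\big)z^iz^j\,.
\]
By \eqref{eq:basic}, we conclude that
\begin{equation}
\mathcal L\zeta\ \ge\ \tfrac12|Dz|^2+k\gamma^{-2}|D\zeta|^2-C\,.
\label{eq:bochner}
\end{equation}

\subsection{Domains without boundary}
\label{app:closed}

Using $\divr q=0$ and \eqref{eq:zDz}, we can write
\[
\mathcal Lf=E^{ij}D_iD_jf+B\cdot Df\,,\qquad B=2(k-1)\gamma^{-2}D\zeta+\gamma^{-2}D\ln\varrho+kY\,.
\]
Let $\lambda\ge1$, and consider a maximum point of $\zeta+\lambda\varphi$. There $D\zeta=-\lambda D\varphi$ and $\mathcal L(\zeta+\lambda\varphi)\le0$. Suppose that at this point
\begin{equation}
\gamma^2\ge\lambda\qquad\text{and}\qquad v\ge(1+v_*)/2\,.
\label{eq:suppose}
\end{equation}
With constants independent of $\lambda$, we then have $\gamma^{-2}|D\zeta|\le C$, so that $B$ and $z^jD_jz^i$ are bounded. Hence $z^iz^jD_iD_j\varphi=z^iz^jD_i(A_j+z_j/L)$ is bounded too. Together with \eqref{eq:basic} and $\lambda\gamma^{-2}\le1$, this gives $\lambda|\mathcal L\varphi|\le C\lambda+C|Dz|$. Inequality \eqref{eq:bochner} now yields $|Dz|^2\le C\lambda$. On the other hand, by $\divr q=0$ and \eqref{eq:coercive},
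\[
\sqrt3\,|Dz|\ \ge\ D_iz^i=k\lambda\,z\cdot\dd\varphi-z\cdot D\ln\varrho\ \ge\ c\lambda-C\,.
\]
The two bounds are incompatible for large $\lambda$. Fix such a $\lambda$. Then \eqref{eq:suppose} fails, so that $\gamma\le C$ at the maximum point. As $s_-\le\varphi\le s_+$, it follows that $\gamma\le C$ everywhere.

\subsection{Domains with boundary}
\label{app:boundary}

Let $k>6$, and put $Z(r)=\int_\CD\gamma^r\,\dd\mu$. Boundary integrals carry the same weight $\varrho/M_\CD$, and the constants below do not depend on $r$. Taking $f=\varphi$ in \eqref{eq:weak} and using \eqref{eq:coercive} gives
\begin{equation}
Z(k)\le C\,,
\label{eq:energy}
\end{equation}
since $\gamma$ is bounded where \eqref{eq:coercive} does not apply.

On the boundary, $z$ is tangent, so that $\varkappa_iz^jD_jz^i=-z^iz^jD_j\varkappa_i$ is bounded. By \eqref{eq:zDz}, so is
\[
\varkappa_iE^{ij}D_j\zeta=\gamma^{-2}\varkappa_iD^i\zeta=\varkappa_i\big(z^jD_jz^i-Y^i\big)\,.
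\]
For $r\ge k$, multiply \eqref{eq:bochner} by $\gamma^r$ and integrate by parts:
\[
\int\gamma^r\Big((r-k)E^{ij}D_i\zeta D_j\zeta+k\gamma^{-2}|D\zeta|^2\Big)\dd\mu\le CZ(r)+C\oint\gamma^r\,.
\]
The left side is at least $r\int\gamma^{r-2}|D\zeta|^2\dd\mu$. The metrics on the slices are uniformly equivalent to a fixed one, so that the trace and Sobolev inequalities hold with uniform constants. The $L^1$ trace inequality and Young's inequality give
\[
C\oint\gamma^r\le CZ(r)+Cr\int\gamma^r|D\zeta|\,\dd\mu\le\frac r2\int\gamma^{r-2}|D\zeta|^2\,\dd\mu+Cr\,Z(r+2)\,.
\]
Hence $\int\gamma^{r-2}|D\zeta|^2\dd\mu\le CZ(r+2)$. The embedding $H^1\subset L^6$, applied to $\gamma^{(r-2)/2}$, now yields
\begin{equation}
Z(3r-6)^{1/3}\le Cr^2\,Z(r+2)\qquad\text{for all }r\ge k\,.
\label{eq:moser}
\end{equation}

To start the iteration, H\"older's inequality and \eqref{eq:energy} give
\[
Z(k+2)\le Z(3k-6)^{\frac1{k-3}}\,Z(k)^{\frac{k-4}{k-3}}\le C\,Z(3k-6)^{\frac1{k-3}}\,.
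\]
As $k>6$, the exponent $1/(k-3)$ is below $1/3$. Inequality \eqref{eq:moser} with $r=k$ therefore bounds $Z(3k-6)$, and with it $Z(k+2)$.

Finally, let $r_j=6+3^j(k-4)$, so that $r_0=k+2$ and $r_{j+1}=3(r_j-2)-6$. Applying \eqref{eq:moser} with $r=r_j-2$, we get
\[
3^{-(j+1)}\ln Z(r_{j+1})\le3^{-j}\ln Z(r_j)+3^{-j}\ln(Cr_j^2)\,.
\]
The last terms are summable, and $3^{-j}\ln Z(r_j)$ tends to $(k-4)\ln\max\gamma$. Hence $\gamma\le C$.

\subsection{Higher derivatives}

In both cases $v\le v_1<1$ uniformly. The slices thus solve \eqref{eq:pde} with one and the same truncated flux $\hat F^i$, defined in the proof of Lemma~\ref{lem:local}. This flux is smooth, uniformly elliptic, and of linear growth in $\dd\varphi$. Bounded solutions of such an equation with conormal boundary condition are uniformly bounded in $C^{1,\alpha}$ up to the boundary, for some $\alpha>0$ \cite[Theorem~2]{Lieberman}. Schauder estimates for the differentiated equation then bound all higher derivatives. The Arzel\`a--Ascoli theorem gives convergent subsequences, and their limits are spacelike because $v\le v_1$. \hfill$\square$

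\end{document}
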